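\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Val}{\mathrm{Val}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\st}{st}

\begin{document}
\title{Flag representations without exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Goodey, Hinderer, Hug, Rataj and Weil expressed the $k$th projection function of a convex body in $\R^d$, at almost every subspace, as an integral with respect to a flag measure. We give a representation which holds for every body and every subspace, with a kernel whose singularity has optimal order. We then show that every monotone translation invariant valuation of degree $k\in\{1,\dots,d-1\}$ has such a representation, and that every continuous one does if and only if $k\in\{1,d-1\}$. Finally, a mixed volume with multiplicities $k_1,\dots,k_m$ has a product flag representation valid for all bodies if and only if $\max k_i\ge d-2$.
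\end{abstract}

\section{Introduction}

Let $\cK$ denote the set of convex bodies in $\R^d$, $d\ge3$, with the Hausdorff metric, and let $1\le k\le d-1$. The $k$th projection function of $K\in\cK$ assigns to each $E$ in the Grassmannian $G(d,k)$ the volume $v_k(K,E)=V_k(K|E)$ of the orthogonal projection $K|E$. For hyperplanes, Cauchy's formula gives
$$
v_{d-1}(K,x^\perp)=\frac12\int_{S^{d-1}}|\langle x,u\rangle|\,S_{d-1}(K,du),\qquad x\in S^{d-1}
$$
(our reference for convex geometry is \cite{S}). For smaller $k$, the sphere is replaced by the flag manifold
$$
F(d,d-k)=\{(u,U)\in S^{d-1}\times G(d,d-k):u\in U\}
$$
and the area measure by the flag measure $\psi_k(K,\cdot)$, which is weakly continuous in $K$ \cite{HHW}. Goodey, Hinderer, Hug, Rataj and Weil \cite[Theorem 2]{GHHRW} found a function $g$ such that
\begin{equation}\label{main}
v_k(K,E)=\int_{F(d,d-k)}g(E,u,U)\,\psi_k(K,d(u,U))
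\end{equation}
for all $K$ and almost all $E$, with a null set depending on $K$. They obtained all $E$ if $k\ge d-2$, or if $K$ is sufficiently regular. For $2\le k\le d-3$, their integral does not exist for certain $K$ and $E$ (see Section \ref{final}).

Our first goal is to remove the exceptional set. We call a real Borel function on $F(d,d-k)$ a \emph{flag kernel} of $\varphi:\cK\to\R$ if, for every $K\in\cK$, it is $\psi_k(K,\cdot)$-integrable with integral $\varphi(K)$. We write $du$ for spherical Lebesgue measure and $dU$ for the invariant probability measure on the relevant Grassmannian. Positive constants $c,C$ depend only on $d$.

\begin{theorem}\label{T1}
Let $1\le k\le d-1$.

{\bf (a)} There is an $O(d)$-invariant Borel function $g$, smooth where $u\notin E$, such that \eqref{main} holds for all $K\in\cK$ and all $E\in G(d,k)$. It satisfies
$$
\int|g(E,\cdot)|\,d\psi_k(K,\cdot)\le CV_k(K),\qquad
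\int|g(E,u,U)|\,dU\le C\|u|E^\perp\|^{k+2-d}.
$$

{\bf (b)} The exponent is optimal: every flag kernel $g'$ of $v_k(\cdot,E)$ satisfies
$$
\int_{\|u|E^\perp\|\le\rho}\int|g'(u,U)|\,dU\,du\ge c\rho^2,\qquad 0<\rho\le1 .
$$
A bounded flag kernel exists if and only if $k\ge d-2$, and a continuous one if and only if $k=d-1$.
\end{theorem}

It is natural to ask which other functionals have flag kernels. Let $\Val_k$ be the Banach space of continuous, translation invariant, $k$-homogeneous real valuations on $\cK$, with norm $\|\varphi\|=\max_{K\subset B^d}|\varphi(K)|$, where $B^d$ is the unit ball. The elements with a continuous flag kernel are the strongly flag-continuous valuations of Hinderer, Hug and Weil \cite{HHW}. Borel kernels reach much further. We call $\varphi$ monotone if $K\subset L$ implies $\varphi(K)\le\varphi(L)$.

\begin{theorem}\label{T2}
Every monotone $\varphi\in\Val_k$, $1\le k\le d-1$, has a flag kernel. In particular, this holds for the mixed volume $K\mapsto V(K[k],L_1,\dots,L_{d-k})$ with arbitrary $L_1,\dots,L_{d-k}\in\cK$.
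\end{theorem}

The next result decides when monotonicity can be omitted. Its case $k=d-1$ is a theorem of McMullen \cite{McM}.

\begin{theorem}\label{T3}
If $k\in\{1,d-1\}$, then every $\varphi\in\Val_k$ has a flag kernel. If $2\le k\le d-2$, then the valuations with a flag kernel form a meagre subset of $\Val_k$.
\end{theorem}

Hug, Rataj and Weil proved product formulas
\begin{equation}\label{prod}
V(K_1[k_1],\dots,K_m[k_m])=\int g\ d\bigl(\psi_{k_1}(K_1,\cdot)\otimes\dots\otimes\psi_{k_m}(K_m,\cdot)\bigr),
\end{equation}
with $g$ independent of the bodies, for $m=2$ in \cite{HRW} and for general $m$ in \cite{HRW2}. Both results assume general position or regularity, and \cite{HRW} contains a pair of squares in $\R^4$ for which the integral does not exist. We determine when these assumptions can be removed by another choice of $g$.

\begin{theorem}\label{T4}
Let $m\ge2$ and let $k_1,\dots,k_m$ be positive integers with sum $d$. There is a Borel function $g$ such that \eqref{prod} holds, with an absolutely convergent integral, for all $K_1,\dots,K_m\in\cK$ if and only if $\max_ik_i\ge d-2$.
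\end{theorem}

Section 2 fixes the notation and solves an integral equation on the Grassmannian. Sections 3 to 6 contain the proofs of the four theorems, and Section \ref{final} adds some comments. Two matrix inequalities needed for Theorem \ref{T3} are proved in the Appendix.

\section{Preliminaries}

We put $n=d-1$, $\kappa_j=V_j(B^j)$ and $\omega_j=j\kappa_j$. A flag $(u,U)$ is identified with $(u,V)$, where $V=U^\perp\in G(u^\perp,k)$, and the flag manifold is then denoted by $F_k$. Subspaces are also viewed as unit simple multivectors, up to sign. A function $q$ on $G(u^\perp,k)$ is extended to all simple $k$-vectors by $q(tA)=t^2q(A)$, and its mean over $G(u^\perp,k)$ is $\ol q$. The letter $\Lambda$ denotes a positive definite symmetric map of $u^\perp$. The $k$-vector $\Lambda A$ is the image of $A$, without normalization, and $(q\circ\Lambda)(A)=q(\Lambda A)$.

Let $\mathrm{nor}\,K$ be the unit normal bundle of $K$, with generalized principal curvatures $\varkappa_i$ and principal directions $a_i$, $i=1,\dots,n$. With $A_I=\bigwedge_{i\in I}a_i$, define a measure $\theta_k(K,\cdot)$ on $F_k$ by
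$$
\int f\,d\theta_k(K,\cdot)=\int_{\mathrm{nor}\,K}\sum_{|I|=k}\frac{\prod_{i\notin I}\varkappa_i}{\prod_i\sqrt{1+\varkappa_i^2}}\,f(u,A_I)\,{\mathcal H}^{n}(d(x,u)).
$$
Its total mass is $\omega_{d-k}V_k(K)$. By Proposition 2.1 and Lemma 4.1 of \cite{GHHRW},
\begin{align}
\int g\,d\psi_k(K,\cdot)&=\int Tg\,d\theta_k(K,\cdot),\qquad Tg(u,A):=\int g(u,V)\langle V,A\rangle^2\,dV,\label{psi}\\
v_k(K,E)&=\omega_{d-k}^{-1}\int_{u\notin E}\|u|E^\perp\|^{k-d}\langle E,A\rangle^2\,\theta_k(K,d(u,A))\label{curv}
\end{align}
for all $K$ and $E$. Equation \eqref{psi} may serve as the definition of $\psi_k$. It holds for nonnegative Borel functions and for integrable ones.

A body is called \emph{smooth} if it is of class $C^\infty_+$. Let $H_K(u)$ be the Hessian of the support function $h_K$, restricted to $u^\perp$, let $r_i$ be its eigenvalues, and put $r_I=\prod_{i\in I}r_i$. For smooth $K$, the measure $\psi_k(K,\cdot)$ has the density
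\begin{equation}\label{dens}
s_K(u,V)=\sum_{|I|=k}r_I\langle V,A_I\rangle^2=\|H_K(u)^{1/2}V\|^2
\end{equation}
with respect to $dV\,du$. By approximation, this holds for any $K$ over open sets on which $h_K$ is smooth. Approximation also gives $\psi_k(K+L,\cdot)\ge\psi_k(K,\cdot)$ for all $K,L$.

Let $\cQ_u$ be the linear span of the functions $\langle V,\cdot\rangle^2$, $V\in G(u^\perp,k)$. It is finite-dimensional and invariant under $q\mapsto q\circ\Lambda$. In particular,
\begin{equation}\label{max}
\max q\le C\,\ol q\qquad\text{for nonnegative }q\in\cQ_u .
\end{equation}
If $q\in\cQ_u$ and $Tq=0$, then $q$ is orthogonal to $\cQ_u$. Thus $T$ maps $\cQ_u$ bijectively onto itself, and we denote the inverse by $T^{-1}$. A Borel function $q$ on $F_k$ with $q(u,\cdot)\in\cQ_u$ for all $u$ will be called a \emph{form}. For a continuous form $q$, the integral $\int q\,d\theta_k(K,\cdot)=\int T^{-1}q\,d\psi_k(K,\cdot)$ is continuous in $K$. For smooth $K$ and a nonnegative form $q$,
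\begin{equation}\label{trace}
\int q\,d\theta_k(K,\cdot)=\int\sum_{|I|=k}r_I\,q(u,A_I)\,du=\binom nk\int\ol{q\circ H_K^{1/2}}\,du ,
\end{equation}
since the last two integrands agree for $q=\langle V,\cdot\rangle^2$.

The equation $Tg=q$ has many solutions outside $\cQ_u$. We use them to control $T|g|$.

\begin{lem}\label{Linv}
For $q\in\cQ_u$ there is a smooth function $R_\Lambda q$ on $G(u^\perp,k)$ with $TR_\Lambda q=q$ and
\begin{equation}\label{Rest}
\int|R_\Lambda q|\,s\,dV\le C\max|q\circ\Lambda^{-1}|\cdot\ol{s\circ\Lambda}
\end{equation}
for all Borel functions $s\ge0$. It depends linearly on $q$, smoothly on $(u,\Lambda)$, and is covariant under $O(d)$. If $|q(A)|\le\|\Lambda A\|^2$ for all $A$, then $T|R_\Lambda q|(A)\le C\|\Lambda A\|^2$.
\end{lem}

\begin{proof}
Let $p=T^{-1}(q\circ\Lambda^{-1})$, so that $|p|\le C\max|q\circ\Lambda^{-1}|$. The map $W\mapsto\Lambda W/\|\Lambda W\|$ is a diffeomorphism of the Grassmannian. Substitution therefore defines a smooth function $R_\Lambda q$ with
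$$
\int (R_\Lambda q)\,s\,dV=\int p(W)s(\Lambda W)\,dW,\qquad \int|R_\Lambda q|\,s\,dV=\int|p(W)|s(\Lambda W)\,dW .
$$
This gives \eqref{Rest}. For $s=\langle\cdot,A\rangle^2$ we have $s(\Lambda W)=\langle W,\Lambda A\rangle^2$. Hence the first integral equals $Tp(\Lambda A)=q(A)$, and \eqref{Rest} yields the last assertion.
\end{proof}

\begin{lem}\label{Lub}
If a Borel function $g$ is integrable with respect to $\bigotimes_{i=1}^m\psi_{k_i}(K_i,\cdot)$ for all $K_1,\dots,K_m\in\cK$, then the integrals of $|g|$ are uniformly bounded for $K_1,\dots,K_m\subset B^d$.
\end{lem}

\begin{proof}
Let $N=\sum k_i$. Suppose that, for each $j$, the integral exceeds $4^{jN}$ for some bodies $K_{ij}\subset B^d$. The body $K_i=\sum_j2^{-j}K_{ij}$ has $2^{-j}K_{ij}$ as a summand. So the integral for $K_1,\dots,K_m$ exceeds $2^{jN}$ for every $j$, a contradiction.
\end{proof}

In particular, $\|g\|_*:=\sup_{K\subset B^d}\int|g|\,d\psi_k(K,\cdot)$ is finite for every flag kernel $g$.

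\section{Proof of Theorem \ref{T1}}

(a) For $u\notin E$, let $r=\|u|E^\perp\|$, and let $V_0\in G(u^\perp,k)$ be the subspace $E|u^\perp$. The projection from $E$ to $V_0$ has determinant $r$, so $\langle E,A\rangle^2=r^2\langle V_0,A\rangle^2$ for $A\in G(u^\perp,k)$. Put $\ee=r^{(d-k-2)/2}$ if $k\le d-2$, and $\ee=1$ if $k=d-1$. Let $\Lambda$ be the identity on $V_0$ and multiplication by $\ee$ on $u^\perp\cap V_0^\perp$. Expanding $A$ in an eigenbasis of $\Lambda$, we find
$$
\langle V_0,A\rangle^2\le\|\Lambda A\|^2\le\langle V_0,A\rangle^2+\ee^2 .
$$
We define $g(E,u,\cdot)=0$ for $u\in E$, and otherwise
\begin{equation}\label{gdef}
g(E,u,\cdot)=\omega_{d-k}^{-1}\,r^{k+2-d}\,R_\Lambda\langle V_0,\cdot\rangle^2 .
\end{equation}
Since $r^{k+2-d}\ee^2\le1$, Lemma \ref{Linv} gives
$$
Tg=\omega_{d-k}^{-1}r^{k-d}\langle E,A\rangle^2,\qquad T|g|\le C\bigl(r^{k-d}\langle E,A\rangle^2+1\bigr).
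$$
By \eqref{psi} and \eqref{curv}, the integral of $|g|$ is at most $C(v_k(K,E)+V_k(K))\le CV_k(K)$, and the integral of $g$ is $v_k(K,E)$. The bound for $\int|g|\,dV$ is \eqref{Rest} with $s=1$. The kernel is bounded for $k=d-2$ and equals $r/2$ for $k=d-1$.

\smallskip
(b) Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. The functions $f_\rho(u)=\rho^2\chi(\|u|E^\perp\|^2/\rho^2)$ are bounded in $C^2(S^{d-1})$ and supported in $Z_\rho=\{\|u|E^\perp\|\le\rho\}$. Hence there is $t_0>0$, independent of $\rho$, such that $1+tf_\rho$ is the support function of a smooth body $K_t$ for $|t|\le t_0$. The projection $K_t|E$ is a ball of radius $1+t\rho^2$. Thus
$$
k\kappa_kt_0\rho^2\le\iint g'\,(s_{K_{t_0}}-1)\,dV\,du\le C\int_{Z_\rho}\int|g'|\,dV\,du .
$$
Since $Z_\rho$ has measure $O(\rho^{d-k})$, the kernel $g'$ is unbounded if $k\le d-3$.

Suppose that $k=d-2$ and $g'$ is continuous. Let $G(u)=\int g'(u,V)\Pi_V\,dV$, where $\Pi_V$ is the orthogonal projection onto $V$. Differentiation at $t=0$ gives
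$$
k\kappa_k\rho^2=\int\tr\bigl(G(\nabla^2f_\rho+f_\rho I)\bigr)\,du .
$$
Replacing $G$ by a smooth field at uniform distance at most $\delta$ changes the right side by at most $C\delta\rho^2$. For a smooth field, two integrations by parts show that it is $O(\rho^4)$. For small $\delta$ and $\rho\to0$, this is a contradiction. \qed

\section{Proof of Theorem \ref{T2}}

The proof has two parts. We first show that nonnegative forms have flag kernels of controlled norm. We then expand a monotone valuation in a series of such forms.

Let $\cP$ be the set of nonnegative measures of mass at most $1$ which are finite sums $\sum c_i\psi_k(K_i,\cdot)$, with smooth bodies $K_i$ and coefficients $c_i$ of either sign. Its weak closure $\ol\cP$ is compact, convex and rotation invariant, and contains $c\,\psi_k(K,\cdot)$ for all $K\subset B^d$. For nonnegative forms $q,s$, put
$$
[q,s](u)=\inf_\Lambda\ \ol{q\circ\Lambda^{-1}}\cdot\ol{s\circ\Lambda}.
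$$
The next proof adapts the Monge--Amp\`ere method behind the reverse Khovanskii--Teissier inequality, see Popovici \cite{Pop}, Lehmann and Xiao \cite{LX}, and Dang and Xiao \cite{DX}.

\begin{lem}\label{LMA}
Let $\mu\in\ol\cP$ have a continuous density $s$. Then $s$ is a form, and every nonnegative form $q$ satisfies
$$
\int[q,s]\,du\le C\lambda(q),\qquad \lambda(q):=\sup_{K\subset B^d}\int q\,d\theta_k(K,\cdot).
$$
\end{lem}

\begin{proof}
The measure $\mu$ annihilates every continuous $g$ with $Tg=0$. Taking for $g$ the component of $s$ orthogonal to $\cQ_u$ shows that $s$ is a form.

Let $K\subset RB^d$ be smooth and $H=H_K$. Put $X=\ol{q\circ H^{1/2}}$ and $Y=\det H\cdot\ol{s\circ H^{-1/2}}$. We claim that
\begin{equation}\label{XY}
[q,s]\det H\le XY,\qquad\int X\,du\le\lambda(q)R^k,\qquad\int Y\,du\le R^{n-k}.
\end{equation}
The first inequality holds by definition and the second by \eqref{trace}. By substitution, $\int Y\,du$ is the $\mu$-integral of a continuous function depending only on $K$. For the third inequality we may therefore assume that $\mu=\sum c_i\psi_k(K_i,\cdot)\in\cP$. With the mixed discriminant $D$,
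\begin{equation}\label{disc}
\det H\cdot\ol{s_L\circ H^{-1/2}}=D(H_L[k],H[n-k]).
\end{equation}
Hence $\int Y\,du=W(B^d,K,\dots,K)$, where, for smooth bodies $M_j$,
\begin{align*}
W(M_0,\dots,M_{n-k})&=d\sum c_iV(K_i[k],M_0,\dots,M_{n-k})\\
&=\int h_{M_0}\sum c_iD(H_{K_i}[k],H_{M_1},\dots,H_{M_{n-k}})\,du .
\end{align*}
The sum under the integral is nonnegative. By multilinearity, it suffices to check this with each $H_{M_j}$ replaced by a matrix $v_jv_j^\top$. The sum is then a nonnegative multiple of $s(u,V)$, where $V$ is orthogonal to all $v_j$. So the symmetric functional $W$ is monotone in each argument, and $\int Y\,du\le R^{n-k}W(B^d,\dots,B^d)=R^{n-k}\mu(F_k)$. This proves \eqref{XY}.

We may assume $\lambda(q)<\infty$. Then $\Phi=[q,s]\le\ol q\,\ol s$ is integrable, and we may assume $m=\int\Phi\,du>0$. Approximating $\Phi$ in $L^1$, symmetrizing and adding $m$, we obtain a smooth even function $\Phi'$ with
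$$
\Phi'\ge m,\qquad\int\Phi'\,du\le Cm,\qquad\int\min\{\Phi,\Phi'\}\,du\ge m/2 .
$$
By the solution of the smooth Minkowski problem \cite{CY}, there is a smooth origin-symmetric body $K$ with $\det H_K=\Phi'$. If $R$ is its circumradius, then $h_K\ge R|\langle\cdot,e\rangle|$ for some unit vector $e$. The isoperimetric inequality gives
$$
cmR\le\frac1d\int h_K\Phi'\,du=V_d(K)\le Cm^{d/n},
$$
so $R^n\le Cm$. By \eqref{XY} and the Cauchy--Schwarz inequality,
$$
\frac m2\le\int\sqrt{\Phi\Phi'}\,du\le\int\sqrt{XY}\,du\le\sqrt{\lambda(q)R^n}\le C\sqrt{\lambda(q)m}.
$$
Thus $m\le C\lambda(q)$.
\end{proof}

\begin{lem}\label{Llift}
For every continuous form $q\ge0$ there is $g\in C(F_k)$ with $Tg=q$ and $\|g\|_*\le C\lambda(q)$.
\end{lem}

\begin{proof}
We may assume $q\ne0$. The function $(g,\mu)\mapsto\int|g|\,d\mu$ on $\{g\in C(F_k):Tg=q\}\times\ol\cP$ is separately continuous, convex in $g$ and affine in $\mu$. By the minimax theorem \cite{Si}, it suffices to find, for each $\mu\in\ol\cP$, a solution $g$ with $\int|g|\,d\mu\le C\lambda(q)$.

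Let $\eta$ be a smooth probability density on $SO(d)$. The measure $\mu'=\int\rho\mu\,\eta(\rho)\,d\rho\in\ol\cP$ has a smooth density $s$. Since $[q,s]$ is upper semicontinuous, Lemma \ref{LMA} gives a continuous function $\Phi>[q,s]$ with $\int\Phi\,du\le C\lambda(q)$. Near each point of the sphere we can choose a continuous field $\Lambda$ with $\ol{q\circ\Lambda^{-1}}\cdot\ol{s\circ\Lambda}<\Phi$. There, $\int|R_\Lambda q|s\,dV\le C\Phi$ by \eqref{max} and \eqref{Rest}. A partition of unity on the sphere yields $g_0\in C(F_k)$ with $Tg_0=q$ and $\int|g_0|\,d\mu'\le C\lambda(q)$.

Write $f^\eta=\int f\circ\rho\ \eta(\rho)\,d\rho$. Then $Tg_0^\eta=q^\eta$ and $\int|g_0^\eta|\,d\mu\le C\lambda(q)$. If $\eta$ is concentrated so close to the identity that $|q-q^\eta|\le\lambda(q)$, we can take $g=g_0^\eta+T^{-1}(q-q^\eta)$.
\end{proof}

We need two facts on valuations. First, the polarization of $\varphi\in\Val_k$ extends from support functions to a $k$-linear functional on $C^2(S^{d-1})$ of norm at most $C\|\varphi\|$ \cite{GW}. So, for a smooth body $K$, the map $M\mapsto\varphi(MK)$ is smooth on $GL(d)$, and its derivatives are bounded linear functionals of $\varphi$.

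Second, $\varphi$ is called \emph{smooth} if $M\mapsto\varphi\circ M$ is a smooth map from $GL(d)$ to $\Val_k$. Examples are the averages $\int\zeta(M)\,\varphi\circ M\,dM$ with $\varphi\in\Val_k$ and $\zeta\in C_c^\infty(GL(d))$. Knoerr \cite{Kn}, and independently van Handel, deduced from Alesker's work that a smooth valuation is a finite linear combination of mixed volumes with smooth reference bodies. By polarization, it is a combination of valuations $V(\cdot[k],L[d-k])$ with smooth $L$. Since
$$
V(K[k],L[d-k])=\frac1d\int h_L\,D(H_K[k],H_L[n-k])\,du
$$
for smooth $K$, equation \eqref{disc} shows that smooth valuations have continuous flag kernels.

The next lemma is an infinitesimal version of the convexity of mixed volumes along shadow systems \cite{Sh}. Here $A\llcorner b$ is the contraction of $A$ with a vector $b$.

\begin{lem}\label{Lshadow}
For each smooth $\varphi\in\Val_k$ there is a continuous function $t_\varphi$ on $F_{k-1}$, depending linearly on $\varphi$ and nonnegative if $\varphi$ is monotone, such that
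$$
\frac{d^2}{d\tau^2}\Big|_{0}\varphi\bigl((I+\tau ab^\top)K\bigr)=\int\langle a,u\rangle^2\,t_\varphi(u,A\llcorner b)\,\theta_k(K,d(u,A))
$$
for all smooth $K$ and $a,b\in\R^d$. The integrand is a form.
\end{lem}

\begin{proof}
Let $\varphi=\binom dkV(\cdot[k],L[d-k])$ with smooth $L$. With primes referring to $L$, put
$$
t_\varphi(u,Z)=\sum_{|J|=d-k}r'_J\,\|Z\wedge A'_J\|^2 .
$$
Each function $A\mapsto\|(A\llcorner b)\wedge A'_J\|^2$ is the squared scalar product with a simple $k$-vector, so it belongs to $\cQ_u$.

Consider $\widetilde K=\{(x+y,\langle b,x\rangle):x\in K,\ y\in L\}\subset\R^{d+1}$. Its projection to $\R^d$ along $(-\tau a,1)$ is $(I+\tau ab^\top)K+L$. By Cauchy's formula, the volume of this projection is
$$
\frac12\int_{S^d}|\sigma-\tau\langle a,x\rangle|\,S_d(\widetilde K,d(x,\sigma)).
$$
The support function $h_K(x+\sigma b)+h_L(x)$ of $\widetilde K$ is smooth near the equator $\sigma=0$. So $S_d(\widetilde K,\cdot)$ has a smooth density $\varrho$ there, and the second derivative at $\tau=0$ is $\int\langle a,u\rangle^2\varrho(u,0)\,du$. At $(u,0)$, the Hessian of the support function is
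$\sum r_i(a_i,\langle a_i,b\rangle)^{\otimes2}+\sum r'_j(a'_j,0)^{\otimes2}$. The Cauchy--Binet formula gives
$$
\varrho(u,0)=\sum_{|I|+|J|=d}r_Ir'_J\,\|(A_I\llcorner b)\wedge A'_J\|^2 .
$$
Comparing the terms of degree $k$ in $K$ proves the formula.

For general smooth $\varphi$ we take linear combinations. The first variation of $V_d(K+L)$ shows in the same way that, for $f\in C^\infty(S^{d-1})$,
$$
\frac d{d\tau}\Big|_0\varphi(h_K+\tau f)=\int f(u)\sum_{|I|=k-1}r_I\,t_\varphi(u,A_I)\,du .
$$
Thus the sum is determined by $\varphi$, and is nonnegative if $\varphi$ is monotone. At a given $u$, every positive definite map occurs as $H_K(u)$. Letting it tend to the projection onto $Z\in G(u^\perp,k-1)$ gives the same two conclusions for $t_\varphi(u,Z)$.
\end{proof}

Now let $\varphi\in\Val_k$ be monotone. Choose $1>\ee_0>\ee_1>\dots$ and smooth probability densities $\eta_j$ on $\R^{d\times d}$, radial about $I$ and supported in $\{\ee_{j+1}<\|M-I\|<\ee_j\}$. If the $\ee_j$ are small enough, the smooth valuations $\varphi_j=\int\eta_j(M)\,\varphi\circ M\,dM$ satisfy $\|\varphi_j-\varphi\|\le2^{-j}$. The integral of $\eta_j-\eta_{j+1}$ over a ball about $I$ is nonpositive, and is zero if the radius is at least $\ee_j$. Hence $\eta_j-\eta_{j+1}=\Delta\zeta_j$ for a radial function $\zeta_j\in C_c^\infty(GL(d))$ with $\zeta_j\ge0$.

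For smooth $K$ we obtain $\varphi_j(K)-\varphi_{j+1}(K)=\int\zeta_j(M)\Delta_M\varphi(MK)\,dM$, where
$$
\Delta_M\varphi(MK)=\sum_{i,l}\frac{d^2}{d\tau^2}\Big|_0(\varphi\circ M)\bigl((I+\tau(M^{-1}e_i)e_l^\top)K\bigr).
$$
Each term is quadratic in $M^{-1}e_i$, and linear and continuous in $\varphi\circ M$. We expand it in the standard basis and apply Lemma \ref{Lshadow} to the smooth valuations
$\varphi^{\alpha\beta}=\int\zeta_j(M)(M^{-1}M^{-\top})_{\alpha\beta}\,\varphi\circ M\,dM$. This gives
\begin{equation}\label{tele}
\varphi_j(K)-\varphi_{j+1}(K)=\int q_j\,d\theta_k(K,\cdot),\qquad q_j(u,A)=\sum_{\alpha,\beta,l}u_\alpha u_\beta\,t_{\varphi^{\alpha\beta}}(u,A\llcorner e_l).
\end{equation}
For fixed $u$, the valuation $\sum u_\alpha u_\beta\varphi^{\alpha\beta}=\int\zeta_j(M)\|M^{-\top}u\|^2\,\varphi\circ M\,dM$ is monotone. So the continuous form $q_j$ is nonnegative. By continuity, \eqref{tele} holds for all $K$, and $\lambda(q_j)\le2^{1-j}$.

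Lemma \ref{Llift} gives a flag kernel $g_j$ of $\varphi_j-\varphi_{j+1}$ with $\|g_j\|_*\le C2^{-j}$. Let $g'$ be a flag kernel of $\varphi_0$. Put $g=g'-\sum_jg_j$ where $\sum|g_j|<\infty$, and $g=0$ elsewhere. Since $\sum|g_j|$ is integrable with respect to every $\psi_k(K,\cdot)$, the function $g$ is a flag kernel of $\varphi$. \qed

\section{Proof of Theorem \ref{T3}}

By \cite{McM}, every $\varphi\in\Val_{d-1}$ is the integral of a continuous function with respect to $S_{d-1}(K,\cdot)=\psi_{d-1}(K,\cdot)$.

Let $k=1$ and $\varphi\ne0$. For $g\in C(F_1)$, let $\varphi^g$ be the valuation with flag kernel $g$. It suffices to find $g$ with $\|\varphi^g-\varphi\|\le\|\varphi\|/2$ and $\|g\|_*\le C\|\varphi\|$, since we can then iterate and sum as above. The set $\{\psi_1(L,\cdot):L\subset B^d\}$ is compact and convex. By the minimax theorem, we may replace the second condition by $\int|g|\,d\psi_1(L,\cdot)\le C\|\varphi\|$ for one given $L\subset B^d$.

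Let $\eta$ be a smooth probability density on $SO(d)$ and consider the smooth body $L'=B^d+\int\rho L\,\eta(\rho)\,d\rho$. For $h\in C^\infty(S^{d-1})$, define $s_h$ and $\varphi(h)$ by linearity. If $|s_h|\le s_{L'}$, then $h_{L'}+h$ is the support function of a body $L''$ with $V_1(L'')\le2V_1(L')\le C$. Hence $|\varphi(h)|\le C\|\varphi\|$. By the theorems of Hahn--Banach and Riesz, there is a signed measure $\gamma$ on $F_1$ with
$$
\varphi(h)=\int s_h\,d\gamma\quad\text{for all }h,\qquad\int s_{L'}\,d|\gamma|\le C\|\varphi\| .
$$
The density $g$ of $\int\rho^{-1}\gamma\,\eta(\rho)\,d\rho$ is smooth and satisfies $\varphi^g=\int\varphi\circ\rho\ \eta(\rho)\,d\rho$ and $\int|g|\,d\psi_1(L,\cdot)\le\int s_{L'}\,d|\gamma|$. It meets both conditions if $\eta$ is concentrated near the identity.

\medskip
For the rest of this section, $2\le k\le d-2$. For $\mu=\sum c_i\psi_k(K_i,\cdot)$ with smooth $K_i$, put $\varphi(\mu)=\sum c_i\varphi(K_i)$. This depends only on $\mu$, because smooth valuations are dense and have flag kernels.

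Suppose that $\varphi$ has a flag kernel $g$, and let $\mu\in\cP$ have density $s$. For almost all $u$, the function $g(u,\cdot)$ is integrable. Put $q=T|g|$ for these $u$, and $q=0$ otherwise. By \eqref{max}, for almost all $u$ and every $\Lambda$,
$$
s(V)\le C\,\ol{s\circ\Lambda}\,\|\Lambda^{-1}V\|^2,\qquad\int|g|\,\|\Lambda^{-1}V\|^2\,dV=\binom nk\ol{q\circ\Lambda^{-1}} .
$$
Hence $\int|g|s\,dV\le C[q,s]$. Lemmas \ref{LMA} and \ref{Lub} give $\sup_{\mu\in\cP}|\varphi(\mu)|\le C\|g\|_*<\infty$. By the Banach--Steinhaus theorem, it remains to prove the following.

\begin{prop}\label{Punb}
We have $\sup\{\varphi(\mu):\varphi\in\Val_k,\ \|\varphi\|\le1,\ \mu\in\cP\}=\infty$.
\end{prop}

We use iterated laminates, a device known from counterexamples to $L^1$ estimates \cite{CFM}. At each stage an oscillation is added to the valuation. Its value on a body is of second order in the local deviation from a sphere, while its value on an element of $\cP$ can be of first order.

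We begin with the upper bound, in three variables. Let $\cC$ be the cone of triples $X=(H,M,J)$, where $H,M$ are positive semidefinite $3\times3$ matrices and $J\ge0$. Write $a=\frac13\tr H$ and $b=\frac13\tr M$, and let $H^\circ$ be the trace-free part of $H$. With $\ell(H)=\sigma\|H^\circ\|^2/\tr H$ and $\ell(0)=0$, put
$$
\cB(X)=b+2\sqrt{aJ},\qquad\cB^*(X)=b-\ell(M)+2\sqrt{(a-\ell(H))J}.
$$
Fix orthonormal bases $w_1,w_2,w_3$ and $w_4,w_5,w_6$ of $\R^3$ with $\langle w_i,w_j\rangle\ne0$ for $i\le3<j$. Only multiples of $I$ are diagonal in both bases. Let $\Pi_i$ be the projection onto $w_i^\perp$. The next two lemmas, proved in the Appendix, fix the constants $\sigma$ and $\tau$.

\begin{lem}\label{LA}
There is $\sigma\in(0,1/6]$ such that $\cB(X_6)\le16\,\cB^*(X_0)$ whenever $X_0,\dots,X_6\in\cC$ satisfy, for $i=1,\dots,6$,
\begin{equation}\label{lam}
2X_{i-1}-X_i\in\cC,\qquad(H_i-H_{i-1})\Pi_i=0,\qquad(M_i-M_{i-1})w_i=0 .
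\end{equation}
\end{lem}

\begin{lem}\label{LB}
There is $\tau>0$ with the following property. Let $X\in\cC$ satisfy either $X=(H,\cof H,\det H)$ or $\det H=\det M=0$. Then, for all $p>0$,
$$
\tau\,\bigl|(M+pH)_{11}-(M+pH)_{22}\bigr|+\cB^*(X)\le b+pa+J/p .
$$
\end{lem}

Let $\cF$ be the compact set of convex $1$-Lipschitz functions on $\R^3$, modulo constants. The map $f\mapsto X(f)=(D^2f,\cof D^2f,\det D^2f)$ extends weakly continuously from smooth convex functions to $\cF$, with values in the $\cC$-valued Radon measures. Indeed, its entries are linear combinations of mixed Monge--Amp\`ere measures. The component $H(f)$ is curl-free and $M(f)$ is divergence-free.

By Aleksandrov's differentiability theorem and weak continuity under blow-up, the density of the absolutely continuous part of $X(f)$ is of the first type in Lemma \ref{LB}. By De Philippis and Rindler \cite[Theorem 1.1]{DR}, the singular part of a curl-free or divergence-free $3\times3$ matrix measure has a non-invertible density almost everywhere with respect to its variation. So the singular part of $X(f)$ is of the second type. We apply positively $1$-homogeneous functions to measures through their densities. Lemma \ref{LB} then holds for $X(f)$ as an inequality of measures, for any continuous function $p>0$.

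For a $\cC$-valued Radon measure $X$ and $0\le\omega\in C_c^\infty(\R^3)$, pointwise minimization and approximation give
\begin{equation}\label{inf}
\int\omega\,d\cB(X)=\inf_p\int\omega\,(db+p\,da+p^{-1}dJ),
\end{equation}
where $p$ runs through the smooth positive functions. In particular, the left side is weakly upper semicontinuous in $X$. For $Q\in C_c^\infty(\R^3)$, put
$$
\Gamma_Q(f)=\int Q\,d(M_{11}(f)-M_{22}(f)),\qquad
N(Q,\omega)=\sup_{f\in\cF}\Bigl(|\Gamma_Q(f)|+\int\omega\,d\cB(X(f))\Bigr),
$$
and define $N^*$ in the same way with $\cB^*$.

\begin{lem}\label{Lstep}
Let $\chi:\R\to[0,1]$ be smooth and periodic with mean $1/2$, and put $\chi_i(x)=\chi(\langle w_i,x\rangle/\delta^i)$. Then
\begin{align*}
\limsup_{\lambda\to\infty}N^*\bigl(Q+\tau\omega\cos(\lambda x_3),\,\omega\bigr)&\le N(Q,\omega),\\
\limsup_{\delta\to0}N(Q,\,4\omega\chi_1\cdots\chi_6)&\le N^*(Q,\omega).
\end{align*}
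\end{lem}

\begin{proof}
For the first inequality, take asymptotic maximizers $f_\lambda\to f$ along a subsequence, and fix a smooth $p>0$. We have
$$
\int\omega p\cos(\lambda x_3)\,d(H_{11}-H_{22})(f_\lambda)=\int(\partial_1^2-\partial_2^2)(\omega p)\cos(\lambda x_3)f_\lambda\,dx\to0 .
$$
By Lemma \ref{LB} and weak continuity, the upper limit is at most
$|\Gamma_Q(f)|+\int\omega\,(db+p\,da+p^{-1}dJ)$, with the measures of $f$. Now use \eqref{inf}.

For the second inequality, take asymptotic maximizers $f_\delta\to f$ such that the measures $2^i\chi_1\cdots\chi_iX(f_\delta)$ have weak limits $X_i$, $i=0,\dots,6$. Then $X_0=X(f)$, and $X_i$ and $2X_{i-1}-X_i$ are $\cC$-valued. Let $\Psi$ be a test function times $\chi_1\cdots\chi_{i-1}$, so that $\nabla\Psi=O(\delta^{1-i})$. Write $2\chi_i-1=\partial_{w_i}Z$, where $Z=O(\delta^i)$ depends only on $\langle w_i,x\rangle$. For $H=H(f_\delta)$, $M=M(f_\delta)$ and $v\perp w_i$, integration by parts gives
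\begin{align*}
\int\Psi(2\chi_i-1)\,Mw_i&=-\int Z\,M\nabla\Psi=O(\delta),\\
\int\Psi(2\chi_i-1)\,Hv&=\int Z\,(\partial_v\Psi\,Hw_i-\partial_{w_i}\Psi\,Hv)=O(\delta).
\end{align*}
So the densities of the $X_i$ with respect to $|X_0|$ satisfy \eqref{lam}. By upper semicontinuity, the upper limit is at most $|\Gamma_Q(f)|+\frac1{16}\int\omega\,d\cB(X_6)$, and Lemma \ref{LA} applies.
\end{proof}

We transfer $\Gamma_Q$ to $\R^d=\R^3\times\R^{k-2}\times\R^{d-k-2}\times\R$. Let $K_y\subset\R^4$ be the set of all $(x,t)$ with $(x,y,y',t)\in K$ for some $y'$, and put
$$
\varphi_Q(K)=\int_{\{y\,:\,K_y\ne\emptyset\}}\Gamma_Q\bigl(h_{K_y}(\cdot,1)\bigr)\,dy .
$$
For $k=2$ there is no integration. The functional $L\mapsto\Gamma_Q(h_L(\cdot,1))$ on $\R^4$ has a continuous flag kernel, so it is a continuous translation invariant valuation of degree $2$. Projection and integration over slices preserve these properties, the latter raising the degree by $k-2$. Thus
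\begin{equation}\label{norm}
\varphi_Q\in\Val_k,\qquad\|\varphi_Q\|\le CN(Q,\omega).
\end{equation}

We use the chart $z\mapsto(z,1)/\|(z,1)\|$, $z=(x,y,y')\in\R^n$. For $\mu=\sum c_i\psi_k(K_i,\cdot)$ and $f_i=h_{K_i}(\cdot,1)$, let
$$
\hat\mu(z,\xi)=\sum c_i\|(D^2f_i(z))^{1/2}\xi\|^2,\qquad\xi\in G(n,k).
$$
By \eqref{dens}, this is the density of $\mu$, up to a fixed positive smooth factor and the identification of $u^\perp$ with $\R^n$ by projection along $u$. Let $\xi_i=(*e_i)\wedge e_4\wedge\dots\wedge e_{k+1}$, $i=1,2,3$, where $*$ is the Hodge operator of $\R^3$. For a symmetric $3\times3$ matrix $A$, put $\hat A(\xi)=\sum A_{ij}\langle\xi,\xi_i\rangle\langle\xi,\xi_j\rangle$. Then $A\ge0$ implies $\hat A\ge0$. We claim that
\begin{equation}\label{chart}
\varphi_Q(\mu)=\int_{\R^{k+1}}Q(x)\bigl(\hat\mu(z,\xi_1)-\hat\mu(z,\xi_2)\bigr)\,dx\,dy,\qquad z=(x,y,0).
\end{equation}
For smooth $K$, let $f(x,y)=h_K(x,y,0,1)$. Then $h_{K_\eta}(x,1)=\inf_y(f(x,y)-\langle y,\eta\rangle)$. At $\eta=\nabla_yf(x,y)$, its Hessian is the Schur complement $S$ of $f_{yy}$ in $D^2f$. The matrix $\det(f_{yy})\cof S$ is the upper left block of $\cof D^2f$. So the substitution $\eta=\nabla_yf(x,y)$ gives \eqref{chart}, with absolute convergence.

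\begin{lem}\label{Lwave}
Let $w\in S^2$, let $\zeta$ be smooth and periodic with mean zero, and let $A$ be a smooth compactly supported field of symmetric $3\times3$ matrices on $\R^n$ with $Aw=0$. For $r>0$ there is a linear combination $\nu$ of flag measures of smooth bodies, supported over the support of $A$, with
$$
\hat\nu=\zeta(\langle w,x\rangle/r)\,\hat A+O\bigl(r\|A\|_{C^1}+r^2\|A\|_{C^2}\bigr).
$$
\end{lem}

\begin{proof}
By linearity, assume $A=\beta(z)(w\times v)(w\times v)^\top$ with a fixed unit vector $v\perp w$. Let $Z$ be periodic with $Z''=\zeta$. Consider the $k$ functions
$$
r^2\beta Z(\langle w,x\rangle/r),\quad\tfrac12\langle v,x\rangle^2,\quad\tfrac12z_4^2,\ \dots,\ \tfrac12z_{k+1}^2 .
$$
Cut them off away from the support of $\beta$, and extend them to smooth $1$-homogeneous functions $h_1,\dots,h_k$ vanishing outside the chart. For small $t_i$, the flag measure of the body with support function $h_{B^d}+\sum t_ih_i$ is a polynomial in $t$. Let $\nu$ be the coefficient of $t_1\cdots t_k$. Up to the stated error, the first function has the Hessian $\beta\zeta\,ww^\top$. The Cauchy--Binet formula gives the main term $\beta\zeta\,\langle\xi,w\wedge v\wedge e_4\wedge\dots\wedge e_{k+1}\rangle^2=\zeta\hat A(\xi)$.
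\end{proof}

\begin{proof}[Proof of Proposition \ref{Punb}]
For $\vartheta\in[0,1/2]$ and symmetric $3\times3$ matrices $A$, let
$$
L_iA=A+(1-\vartheta)\Pi_iA\Pi_i,\qquad L=(2-\vartheta)^{-4}L_6\cdots L_1 .
$$
In the first basis, $L_3L_2L_1$ multiplies diagonal entries by $(2-\vartheta)^2$ and the other entries by $2-\vartheta$. The same holds for $L_6L_5L_4$ in the second basis. Hence $LI=I$, and $L$ is a strict contraction of the trace-free matrices, uniformly in $\vartheta$. Let $S=\mathrm{diag}(1,-1,0)$, and choose $C_1\ge\|S\|$ so that $\|LE\|\le C_1$ for all trace-free $E$ with $\|E\|\le C_1+\|S\|$.

Let $\ee>0$ be small, $\|E\|\le2C_1\ee$ and $A_i=L_i\cdots L_1(I+E)$. In the basis containing $w_i$, the matrix $A_{i-1}$ differs by $O(\ee)$ from a diagonal matrix with entries at least $1$. So $2A_{i-1}-A_i$ is at least $1/2$ in direction $w_i$, at least $\vartheta/2$ on $w_i^\perp$, and has mixed entries $O(\ee)$. We take $\vartheta=C_2\ee^2$, with $C_2$ so large that
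\begin{equation}\label{pos}
2A_{i-1}-A_i\ge0,\qquad i=1,\dots,6 .
\end{equation}
Choose $\chi$ in Lemma \ref{Lstep} so that $\chi^2$ has mean at least $(1-\vartheta)/2$.

We construct smooth compactly supported functions $Q_j,\omega_j$ on $\R^3$ and $\beta_j$ on $\R^n$, with $\omega_j,\beta_j\ge0$, smooth trace-free fields $E_j$, and linear combinations $\mu_j$ of flag measures of smooth bodies, such that
\begin{equation}\label{ind}
N(Q_j,\omega_j)<C_0,\quad\mu_j(F_k)<C_0,\quad\hat\mu_j>\beta_j(\hat I+\hat E_j),\quad\|E_j\|\le C_1\ee .
\end{equation}
Put $m_j=\int_{\R^{k+1}}\omega_j\beta_j$. We start with $Q_0=0$, $E_0=0$, any $\omega_0,\beta_0$ with $m_0>0$, and a large multiple $\mu_0$ of $\psi_k(B^d,\cdot)$. These data and $C_0$ do not depend on $\ee$. All later changes of $\mu_j$ take place over the compact support of $\beta_0$, so \eqref{ind} implies $\mu_j\in C_0\cP$.

Given stage $j$, put
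$$
Q_{j+1}=Q_j+\tau\omega_j\cos(\lambda x_3),\qquad E=E_j+\ee\cos(\lambda x_3)S,\qquad\mu'=\mu_j+\nu,
$$
where $\nu$ comes from Lemma \ref{Lwave} with $w=e_3$, $\zeta=\cos$, $A=\ee\beta_jS$ and $r=1/\lambda$. As $\lambda\to\infty$, the Riemann--Lebesgue lemma and \eqref{chart} give $\nu(F_k)\to0$ and
$$
\varphi_{Q_{j+1}}(\mu')\to\varphi_{Q_j}(\mu_j)+\tau\ee m_j .
$$
Using Lemma \ref{Lstep}, we fix $\lambda$ so large that $N^*(Q_{j+1},\omega_j)<C_0$, $\mu'(F_k)<C_0$, $\hat\mu'>\beta_j(\hat I+\hat E)$, and $\varphi_{Q_{j+1}}(\mu')>\varphi_{Q_j}(\mu_j)+\tau\ee m_j/2$.

Next, form the fields $A_i$ from $E$, and let $P_i=\beta_j\chi_1\cdots\chi_i$. We obtain $\mu_{j+1}$ by adding to $\mu'$ the six measures from Lemma \ref{Lwave} with
$$
w=w_i,\qquad\zeta=2\chi-1,\qquad A=P_{i-1}(A_i-A_{i-1}),\qquad r=\delta^i .
$$
Their error terms are $O(\delta)$. Their main terms are bounded and tend weakly to zero as $\delta\to0$, on $\R^n$ and on $\R^{k+1}$. So they change the mass and the value of $\varphi_{Q_{j+1}}$ by $o(1)$. By \eqref{pos},
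$$
A_{i-1}+(2\chi_i-1)(A_i-A_{i-1})=\chi_iA_i+(1-\chi_i)(2A_{i-1}-A_i)\ge\chi_iA_i .
$$
Applying this for $i=1,\dots,6$, we get $\hat\mu_{j+1}>P_6\hat A_6$ for small $\delta$. Put
$$
\beta_{j+1}=(2-\vartheta)^4P_6,\qquad E_{j+1}=LE,\qquad\omega_{j+1}=4\omega_j\chi_1\cdots\chi_6 .
$$
By Lemma \ref{Lstep}, conditions \eqref{ind} hold at stage $j+1$ for small $\delta$. Averaging over the six scales in turn gives
$$
\lim_{\delta\to0}m_{j+1}\ge4(2-\vartheta)^4\Bigl(\frac{1-\vartheta}2\Bigr)^6m_j\ge(1-8\vartheta)m_j .
$$
So we can also arrange that
$$
m_{j+1}\ge(1-9\vartheta)m_j,\qquad\varphi_{Q_{j+1}}(\mu_{j+1})\ge\varphi_{Q_j}(\mu_j)+\tau\ee m_j/2 .
$$

It follows that $\sup_j\varphi_{Q_j}(\mu_j)\ge\tau m_0/(18C_2\ee)$. On the other hand, $\|\varphi_{Q_j}\|\le CC_0$ by \eqref{norm}, and $\mu_j\in C_0\cP$. Letting $\ee\to0$ proves the proposition, and with it Theorem \ref{T3}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

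We first prove necessity. Suppose that $k_i\le d-3$ for all $i$ and that $g$ exists. For $\underline u=(u_1,\dots,u_m)$, put
$$
G(\underline u)=\int|g|\,dV_1\cdots dV_m,\qquad\delta(\underline u)=\max_i\|u_i-u_1\| .
$$
We show that $\int_{\delta\le1/2}G\delta^{-2}\,d\underline u$ is both infinite and finite.

Let $\chi\ne0$ be a smooth, radially nonincreasing function supported in the unit ball of $\R^n$, and let $\sigma_j$ denote the $j$th elementary symmetric function of the eigenvalues. For $1\le j\le n$, $\sigma_j(D^2\chi)$ is a positive multiple of $r^{1-n}(r^{n-j}\chi'^{\,j})'$. Integration by parts shows that $\int\chi\,\sigma_{m-1}(D^2\chi)\,dx\ne0$.

In normal coordinates on a spherical cap $Z$ of radius $\rho$, let $f(x)=\rho^2\chi(x/\rho)$. Apply \eqref{prod} to the bodies with support functions $1+t_if$, and compare the coefficients of $t_1\cdots t_m$. On the left we get a fixed positive multiple of
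$$
\int f\,\sigma_{m-1}(\nabla^2f+fI)\,du=\rho^{n+2}\Bigl(\int\chi\,\sigma_{m-1}(D^2\chi)\,dx+o(1)\Bigr).
$$
By \eqref{dens}, the coefficient on the right has modulus at most $C\int_{Z^m}G\,d\underline u$. Summing over $c\rho^{-n}$ disjoint caps gives $\int_{\delta\le2\rho}G\,d\underline u\ge c\rho^2$ for all small $\rho$. Integrating against $\rho^{-3}d\rho$, we conclude that $\int_{\delta\le1/2}G\delta^{-2}\,d\underline u=\infty$.

Now take $K_1=\dots=K_m=B^d\cap P$ with $P\in G(d,d-2)$. Where $u|P\ne0$, the support function $\|u|P\|$ has the Hessian $\|u|P\|^{-1}\Pi_{P\cap u^\perp}$. By \eqref{dens}, the mean over $P$ of the product measure dominates the measure with density
$$
\Theta=\int_{G(d,d-2)}\prod_{i=1}^m\|u_i|P\|^{-k_i}\,\|\Pi_{P\cap u_i^\perp}V_i\|^2\,dP .
$$
Let $0<\delta=\delta(\underline u)\le1/2$. The set of $P$ with $\|u_1|P\|\le\delta$ has measure at least $c\delta^{d-2}$, and on it $\|u_i|P\|\le2\delta$ for all $i$. Conditionally on $\|u_i|P\|$, the subspace $P\cap u_i^\perp$ is uniformly distributed in $G(u_i^\perp,d-3)$. So the set where $\|u_i|P\|\le2\delta$ and $\|\Pi_{P\cap u_i^\perp}V_i\|<\ee$ has measure at most $\alpha(\ee)\delta^{d-2}$. Here $\alpha$ does not depend on the flags, and $\alpha(\ee)\to0$ as $\ee\to0$ because $k_i\le d-3$. Removing these $m$ sets for a fixed small $\ee$, we obtain
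$\Theta\ge c\delta^{d-2}\delta^{-d}=c\delta^{-2}$.
By Lemma \ref{Lub}, $|g|\Theta$ is integrable. This is the required contradiction.

\medskip
For sufficiency we must treat the multiplicities $(d-2,2)$, $(d-1,1)$ and $(d-2,1,1)$. For unit vectors $u\ne\pm v$, let $r$ be their angle and let $e$ be the unit vector in direction $v|u^\perp$. Define a form on $F_k$ by
$$
q_v(u,A)=(\sin r)^{k+1-d}\,\|e|A\|^2 .
$$
This form, and all kernels below, are defined to be zero for $u=\pm v$. The next lemma is a version of the Kubota-type formula of Hug, Mussnig and Ulivelli \cite{HMU}.

\begin{lem}\label{Lslice}
There is $c_k>0$ such that, for all $K\in\cK$ and all bounded Borel functions $f$ vanishing at $\pm v$,
$$
\int f(u)\,q_v(u,A)\,\theta_k(K,d(u,A))=c_k\int\!\!\int f(u)\,S_k^W(K|W,du)\,dW .
$$
Here $W$ runs through the $(k+1)$-subspaces containing $v$, and $S_k^W$ is the area measure in $W$. In particular, $\int q_v\,d\theta_k(K,\cdot)\le CV_k(K)$.
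\end{lem}

\begin{proof}
It suffices to consider continuous $f$ vanishing near $\pm v$. Both sides are then continuous in $K$, so let $K$ be smooth. The measure $S_k^W(K|W,\cdot)$ has the density $s_K(u,W\cap u^\perp)$. If $W$ is uniform and $u$ is uniform in $S^{d-1}\cap W$, then $u$ has a density proportional to $(\sin r)^{k-1}/(\sin r)^{d-2}$. Given $u$, the subspace $W\cap u^\perp$ is uniform among the $k$-subspaces of $u^\perp$ containing $e$. The mean of $\langle W\cap u^\perp,A\rangle^2$ is then $\binom{d-2}{k-1}^{-1}\|e|A\|^2$.
\end{proof}

Put $\ee=\sin^dr$, and let $\Lambda$ be multiplication by $\ee^{1-k}$ on $e$ and by $\ee$ on $u^\perp\cap e^\perp$. Then $\|e|A\|^2\le\|\Lambda A\|^2\le\|e|A\|^2+\ee^{2k}$. For a form $p$ with $|p|\le q_v$, Lemma \ref{Linv} gives $T|R_\Lambda p|\le C(q_v+1)$. Hence, uniformly in $v$,
\begin{equation}\label{dom}
|p|\le q_v\quad\Longrightarrow\quad\int|R_\Lambda p|\,d\psi_k(L,\cdot)\le CV_k(L)\quad\text{for all }L\in\cK .
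\end{equation}

Consider $(d-2,2)$. The formula of Rataj and Z\"ahle \cite[Theorem 2]{RZ}, as stated in \cite[Section 4]{HRW}, shows that, for all $K,L\in\cK$,
$$
V(K[d-2],L[2])=\iint_{u\ne\pm v}F(r)\,\|A\wedge A'\|^2\,\theta_2(L,d(u,A))\,\theta_{d-2}(K,d(v,A')),
$$
with a continuous function $F$ on $(0,\pi)$ satisfying $0\le F(r)\le C(\sin r)^{1-d}$. Since $A'\subset v^\perp$, we have $\|A\wedge A'\|\le\|v|A\|=\sin r\,\|e|A\|$. So the integrand is at most $Cq_v(u,A)$. It is a form in $A$ and in $A'$. Applying $T^{-1}$ in $A'$ leaves a form in $A$ of modulus at most $Cq_v$. We then apply $R_\Lambda$ in $A$. The resulting kernel is integrable by \eqref{dom}, and it represents the mixed volume by \eqref{psi} and Fubini's theorem.

For the other two cases, let $\st(L)=\kappa_d^{-1}\int h_L(u)u\,du$ be the Steiner point, let $L^v$ be the face of $L$ with outer normal $v$, and put $y_L(v)=\st(L^v)-\st(L)$. For a unit vector $w\perp v$, let $u_w(t)=\cos t\,v+\sin t\,w$. Let $\lambda_w$ be the length measure of $L|\mathrm{lin}\{v,w\}$ on the half circle $u_w((0,\pi))$, viewed as a measure on $(0,\pi)$. Solving $h''+h=\lambda_w$ gives
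$$
(h_L-h_{L^v})(u_w(t))=\int_{(0,t)}\sin(t-r)\,\lambda_w(dr).
$$
In polar coordinates about $v$, it follows that
$$
y_L(v)=-\kappa_d^{-1}\int\int_{(0,\pi)}\Bigl(\int_r^\pi\sin(t-r)\,u_w(t)\sin^{d-2}t\,dt\Bigr)\lambda_w(dr)\,dw .
$$
The inner bracket is bounded. By Lemma \ref{Lslice} and \eqref{dom} with $k=1$, there is an $\R^d$-valued Borel function $\gamma$ such that, for all $v$ and $L$,
\begin{equation}\label{y}
y_L(v)=\int\gamma(v,\cdot)\,d\psi_1(L,\cdot),\qquad\int\|\gamma(v,\cdot)\|\,d\psi_1(L,\cdot)\le CV_1(L).
\end{equation}
Since $V(K[d-1],L)=\frac1d\int\langle y_L(v),v\rangle\,S_{d-1}(K,dv)$, this settles $(d-1,1)$.

Finally, for $(v,A)\in F_{d-2}$, let $t$ be a unit vector orthogonal to $v$ and $A$. We claim that, for all $K,L,M\in\cK$,
\begin{equation}\label{three}
\begin{split}
&d(d-1)V(K[d-2],L,M)\\
&\qquad=\int\bigl(\langle y_L,v\rangle\langle y_M,v\rangle-\langle y_L,t\rangle\langle y_M,t\rangle\bigr)\,\theta_{d-2}(K,d(v,A)).
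\end{split}
\end{equation}
We may assume $\st(L)=\st(M)=0$. For smooth bodies, the left side equals $\int h_L\tr(\cof(H_K)H_M)\,dv$, and $y_L$ is the gradient of $h_L$ in $\R^d$. Since $\cof H_K$ is divergence-free on the sphere, integration by parts gives \eqref{three}. The integrand is a continuous form, so \eqref{three} extends to all $K$.

For arbitrary $L$, let $\varrho$ be a smooth radial probability density with compact support in $\R^d\setminus\{0\}$. The functions $\ee\|x\|+\int h_L(x+\ee\|x\|z)\varrho(z)\,dz$ are support functions of smooth bodies $L_\ee\to L$ \cite[Section 3.4]{S}. The convex functions $z\mapsto(h_L(v+\ee z)-h_L(v))/\ee$ converge to $h_{L^v}$. Therefore
$\nabla h_{L_\ee}(v)\to\int\nabla h_{L^v}\,\varrho\,dz=\st(L^v)$.
So $y_{L_\ee}\to y_L$ pointwise and boundedly, and likewise for $M$. Dominated convergence proves \eqref{three}.

The integrand in \eqref{three} is bilinear in $y_L(v)$ and $y_M(v)$, and its coefficients are continuous forms. We apply $T^{-1}$ to the coefficients and insert \eqref{y} for $L$ and $M$. This yields an integrable kernel for $(d-2,1,1)$. \qed

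\section{Final discussion}\label{final}

The kernel \eqref{gdef} is explicit. The solution of $Tp=\langle V_0,\cdot\rangle^2$ computed in \cite[Section 5]{GHHRW} belongs to $\cQ_u$, so it equals $T^{-1}\langle V_0,\cdot\rangle^2$. Their kernel is thus \eqref{gdef} with $\ee=1$. Ours arises from it by a substitution which concentrates it near $V_0$ as $u$ approaches $E$.

For $2\le k\le d-3$, some change of the kernel is necessary. With $\ee=1$, compactness gives $T|g|\ge c\|u|E^\perp\|^{k+2-d}$. Let $K$ be a $k$-dimensional polytope in a subspace $A\in G(d,k)$ with $\dim(A^\perp\cap E)=2$. Then $A^\perp\cap E$ has codimension $d-k-2\ge1$ in $A^\perp$, so the integral of $T|g|$ over $S^{d-1}\cap A^\perp$ diverges.

Theorem \ref{T4} shows that the divergence for two squares in $\R^4$ found in \cite{HRW} can also be removed by changing the kernel. For two bodies, the first case in which no kernel works is $V(K[3],L[3])$ in $\R^6$. For four bodies this already happens in $\R^4$. By Theorem \ref{T2}, there is no obstruction if only one of the bodies varies.

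The kernels in Theorem \ref{T2} are obtained by a minimax argument and are not explicit. For $2\le k\le d-2$, boundedness on $\cP$ is necessary for a valuation to have a flag kernel. We do not know whether it is sufficient.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LA}]
Put $X_i^-=2X_{i-1}-X_i\in\cC$. Then $J_6\le64J_0$. All $H_i,H_i^-$ are at most $64H_0$, and similarly for $M$.

Let $p_i=\langle H_i^-w_i,w_i\rangle$, $p=\sum p_i$ and $\eta=\sqrt{p\tr H_0}$, so that $p=O(\eta)$. In the first basis, step $i\le3$ changes only the $i$th diagonal entry, which is doubled and then reduced by $p_i$. The other entries of row $i$ agree with those of $H_i^-\ge0$, so they are $O(\eta)$. Hence $H_0$ is diagonal up to $O(\eta)$, and $H_3=2H_0+O(\eta)$. In the same way, $H_3$ is diagonal in the second basis up to $O(\eta)$. By the choice of the bases, $\|H_0^\circ\|\le C\eta$. Therefore
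$$
\tr H_6\le4\tr H_0-p,\qquad p\tr H_0\ge c\|H_0^\circ\|^2 .
$$

For $M$, let $p_i=\tr(\Pi_iM_i^-\Pi_i)$, $p=\sum p_i$ and $\eta=\sqrt{p\tr M_0}$. Step $i\le3$ leaves row $i$ unchanged. The off-diagonal entries of this row agree with those of $M_i^-\ge0$, so they are $O(\eta)$. The complementary block is doubled and then reduced by a positive semidefinite matrix of trace $p_i$. Hence $M_0$ is diagonal up to $O(\eta)$, and $M_3=4M_0+O(\eta)$. As before,
$$
\tr M_6\le16\tr M_0-p,\qquad p\tr M_0\ge c\|M_0^\circ\|^2 .
$$
For small $\sigma$ we obtain $a_6\le4(a_0-\ell(H_0))$ and $b_6\le16(b_0-\ell(M_0))$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LB}]
Replacing $(H,M,J)$ by $(H/p,M/p^2,J/p^3)$, we may assume $p=1$. It suffices to show that $\|(M+H)^\circ\|\le C\Sigma$, where
$$
\Sigma=b+a+J-\cB^*(X)=\ell(H)+\ell(M)+\bigl(\sqrt{a-\ell(H)}-\sqrt J\bigr)^2 .
$$
If $\|H^\circ\|\ge ca$ and $\|M^\circ\|\ge cb$, then $\|H^\circ\|+\|M^\circ\|\le C(\ell(H)+\ell(M))$. This covers the case $\det H=\det M=0$. It also covers the case $M=\cof H$ with $\|H^\circ\|\ge a/10$, since the eigenvalues of $H$ have ratios close to $1$ whenever those of $\cof H$ do.

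In the remaining case, $H=a(I+E)$ with $a>0$, $\tr E=0$ and $\|E\|<1/10$. Then $M=a^2(I-E+\cof E)$, and so
\begin{gather*}
\ell(H)+\ell(M)\ge c(a+a^2)\|E\|^2,\\
\|(M+H)^\circ\|\le a|a-1|\,\|E\|+a^2\|E\|^2\le a(a-1)^2+(a+a^2)\|E\|^2 .
\end{gather*}
Moreover, $\sqrt{a-\ell(H)}-\sqrt J=\sqrt a\,(\alpha-a\beta)$, where $\alpha,\beta\ge1/2$ are of the form $1+O(\|E\|)$. Hence $|a-1|\le2|\alpha-a\beta|+C\|E\|$, which gives $a(a-1)^2\le C\Sigma$.
\end{proof}

\end{document}
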